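\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=3cm, top=2cm, bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\eps{\varepsilon}
\def\TT{\mathrm{T}_3^\pitchfork}

\begin{document}

\title{Characteristic Numbers as Invariants of an Unfolding\\
of the ``Tears of the Heart'': a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Ilyashenko, Minkov and Shilin: the characteristic numbers of both saddles of the polycycle ``tears of the heart'' are invariants of its topologically generic three-parameter unfoldings. The first step shows that in the logarithmic chart the sparkling saddle connections form two shifted geometric progressions. The second shows that, generically, the order in which two such progressions alternate determines their ratios. No normal forms or linearization theorems are used, and only one of the two families being compared has to be generic.
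\end{abstract}

\section{Introduction}

\subsection{The polycycle}

The polycycle ``tears of the heart'' has two vertices, hyperbolic saddles $L$ and $M$, and three edges: a separatrix loop $\gamma_1$ of $L$ (the tear) and two connections $LM$ and $ML$ (the heart). The loop is monodromic from the inside, and the whole polycycle $\gamma_2$ from the outside. The characteristic numbers $\lambda,\mu$ of $L,M$ are subject to the inequalities
\[
\nu_1:=\lambda<1,\qquad \nu_2:=(\lambda^2\mu)^{-1}<1.
\]
A separatrix of an interior saddle $I$ winds onto $\gamma_1$ in negative time, and a separatrix of an exterior saddle $E$ winds onto $\gamma_2$ in positive time. We write $T$ for the class of such vector fields on the sphere and $\TT$ for the space of their three-parameter unfoldings transverse to $T$; see Section~\ref{sec:def} for details.

Ilyashenko, Kudryashov and Schurov~\cite{IKS} discovered that $A=\ln\nu_1/\ln\nu_2$ is a topological invariant of these unfoldings. Goncharuk and Kudryashov~\cite{GK} found further invariants and conjectured that generically $\lambda$ and $\mu$ are invariant separately. Ilyashenko, Minkov and Shilin~\cite{IMS} proved the conjecture. Our purpose is to prove their theorem in a simpler way.

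\subsection{The invariants}\label{sec:inv}

Equivalence of families always means moderate topological equivalence, as in~\cite{IMS}. A tilde marks the objects related to a second family.

\begin{theorem}[cf.~{\cite[Theorem~2]{IMS}}]\label{thm:main}
There is a residual set $\mathcal R\subset\TT$ with the following property. If a family $V\in\mathcal R$ is equivalent to a family $\tilde V\in\TT$, then $\tilde\lambda=\lambda$ and $\tilde\mu=\mu$.
\end{theorem}

This is slightly stronger than the original statement, in which both families are generic. The same argument gives the other invariant of~\cite{IMS}, which we now describe.

Take a transversal $\Gamma$ to the loop and a smooth chart $x$ on it that vanishes on the loop and is positive outside. Let $\Delta_1$ be the monodromy map of $\gamma_1$, and $\Delta_2$ the inverse monodromy map of $\gamma_2$. They act on the inner and the outer half of $\Gamma$, respectively, and we write both in the coordinate $|x|$. The winding separatrices of $I$ (for $j=1$) and $E$ (for $j=2$) cross $\Gamma$ at the points
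\[
p_{j,n}=\Delta_j^{-n}(p_{j,0})\searrow0,
\]
where $p_{j,0}$ is any crossing close enough to the loop. We will see that the following limits exist and are positive:
\[
C_j=\lim_{x\to+0}x^{-\nu_j}\Delta_j(x),\qquad a_j=-\lim_{n\to\infty}\nu_j^n\ln p_{j,n}.
\]
Put
\[
c_j=\frac{\ln C_j}{1-\nu_j},\qquad \Xi=\frac{c_2-c_1}{a_1}.
\]
The number $\Xi$ is the \emph{relative scale coefficient} of~\cite{IMS}; see the remark in Section~\ref{sec:unpert}.

\begin{theorem}[cf.~{\cite[Theorem~3]{IMS}}]\label{thm:scale}
For $V$ and $\tilde V$ as in Theorem~\ref{thm:main}, we have $\Xi\ne0$, and $\tilde\Xi/\Xi$ is an integer power of $\nu_1$. In particular, $\ln|\Xi| \bmod \ln\nu_1$ is an invariant.
\end{theorem}

We keep the guiding idea of~\cite{IMS}: if $c_1\ne c_2$, then near coincidences of interior and exterior saddle connections reveal $\lambda$. In~\cite{IMS} it is carried out by means of finitely smooth normal forms of saddles~\cite{IYa}, a parametric Sternberg theorem~\cite{Sell}, a classification of pairs of arithmetic progressions, and an inhomogeneous Liouville condition on $A$. We need none of these. The asymptotics comes from comparing two orbits in an arbitrary smooth chart, all the invariants come from one sign argument, and genericity comes from the intermediate value theorem.

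Genericity here is topological and not metric. For almost all values of the coefficients, the one-parameter subfamily that we use has only two invariants~\cite{IMS2}.

\subsection{Sparkling saddle connections in the logarithmic chart}\label{sec:spark}

Given $V\in\TT$, restrict it to the curve in the base along which the heart is unbroken. Let $S$ and $U$ be the first points where the stable and the unstable separatrices of $L$ that formed the loop meet $\Gamma$. The curve is parametrized by $\eps=x(S)-x(U)$, and we consider small $\eps\ge0$.

For $j=1$ we use the coordinate $x(S)-x$ on $\Gamma$ and the return map along the broken loop. For $j=2$ we use the coordinate $x-x(U)$ and the return map along the broken polycycle $\gamma_2$ in reversed time. The two cases are treated together, so we often drop the index $j$ and call the new coordinate $x$ again. In both cases the return map has the form
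\[
f_\eps(x)=\eps+Q_\eps(x),\qquad Q_\eps(+0)=0,\qquad Q_0=\Delta.
\]
The winding separatrix meets $\Gamma$ at a point $B(\eps)$ that depends smoothly on $\eps$, with $B(0)=p_0$. It forms a \emph{sparkling saddle connection} with $L$ when
\begin{equation}\label{eq:conn}
f_\eps^n(\eps)=B(\eps).
\end{equation}
Denote the root of this equation by $\eps_n=\eps_{j,n}$.

\begin{definition}
A sequence is \emph{negligible} if it is $O(r^n)$ for every $r>0$. A \emph{shifted geometric progression} with parameters $(a,\nu,c)$, where $a>0$ and $0<\nu<1$, is a sequence that differs from $a\nu^{-n}-c$ by a negligible one.
\end{definition}

\begin{lemma}\label{lem:asym}
For every $V\in\TT$ and $j=1,2$, both $(-\ln p_{j,n})$ and $(-\ln\eps_{j,n})$ are shifted geometric progressions with parameters $(a_j,\nu_j,c_j)$.
\end{lemma}

Taking one more logarithm, one recovers the expansions of $\ln(-\ln\eps_n)$ with one, two and three terms found in \cite{IKS}, \cite{GK} and \cite{IMS}, respectively.

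\subsection{An estimate of the monodromy map}

In the logarithmic chart $\xi=-\ln x$, a family of maps $Q_\eps$ becomes $P_\eps(\xi)=-\ln Q_\eps(e^{-\xi})$.

\begin{definition}
A family of smooth functions $P_\eps(\xi)$, defined for large $\xi$ and small $\eps\ge0$, is \emph{almost affine with slope} $\nu>0$ if for some $\delta>0$, uniformly in $\xi$ and $\eps$,
\begin{equation}\label{eq:aa}
P_0'(\xi)=\nu+O(e^{-\delta\xi}),\qquad P_\eps(\xi)-P_0(\xi)=O(\eps\xi).
\end{equation}
\end{definition}

Integration of the first relation gives a constant $C>0$ such that
\begin{equation}\label{eq:int}
P_0(\xi)=\nu\xi-\ln C+O(e^{-\delta\xi}).
\end{equation}
In particular, $Q_0(x)\sim Cx^\nu$. All that we need to know about return maps is the following.

\begin{lemma}\label{lem:est}
For $j=1,2$, the family $Q_\eps=f_\eps-\eps$ is almost affine with slope $\nu_j$ in the logarithmic chart. The constant $C_j$ depends continuously on the unperturbed field $v_0\in T$.
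\end{lemma}

When $v_0$ varies, we keep $\Gamma$ and its chart, and only move the origin to the new loop. Estimates of this kind are classical, see \cite{Mou} and \cite[Section~4]{IKS}; we give a direct proof.

\subsection{Definitions and known facts}\label{sec:def}

Vector fields and families are $C^\infty$-smooth, and their spaces carry the $C^\infty$ topology. The characteristic number of a saddle with eigenvalues $\lambda_-<0<\lambda_+$ is $|\lambda_-|/\lambda_+$.

The class $T$ is the one introduced in \cite[Section~2.1]{IKS} and used in~\cite{IMS}. Its fields have the polycycle and the two winding separatrices described above, no other separatrices winding onto $\gamma_1$ or $\gamma_2$, no other saddle connections, and only hyperbolic singular points and cycles. The space $\TT$ consists of the families $V=\{v_\alpha\}$, with $\alpha$ in a ball in $\mathbb R^3$, such that $v_0\in T$ and $V$ is transverse to $T$ at $\alpha=0$.

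\begin{definition}
A \emph{moderate equivalence} of $V,\tilde V\in\TT$ is a map $H(\alpha,z)=(h(\alpha),H_\alpha(z))$ with the following properties. The map $h$ is a homeomorphism of the bases, and $h(0)=0$. Each $H_\alpha$ is a homeomorphism of the sphere that carries oriented orbits of $v_\alpha$ to those of $\tilde v_{h(\alpha)}$. Finally, $H$ and $H^{-1}$ are continuous in $(\alpha,z)$ at the singular points and at the points of limit cycles and separatrices.
\end{definition}

In~\cite{IMS} the polycycle is assumed to distinguish the zero parameter value, so that $h(0)=0$ holds automatically.

Apart from textbook theorems, we use only the following facts from~\cite{IKS}. They are the starting point of~\cite{IMS} as well.

\begin{proposition}[{\cite[Sections 2.2 and 2.3.3]{IKS}}; see also {\cite[Section~4]{GK}}]\label{prop:IKS}\leavevmode
\begin{itemize}
\item[1)] Near each of its points, $T$ is the codimension three submanifold formed by the fields that retain the three connections. For $V\in\TT$, the splitting parameters of these connections, of which $\eps$ is one, form a chart on the base near $0$.
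\item[2)] For large $n$, equation~\eqref{eq:conn} has a unique small positive root $\eps_{j,n}$, and $\eps_{j,n}\searrow0$.
\item[3)] If $V,\tilde V\in\TT$ are equivalent, then $h$ restricts to a germ of a homeomorphism from $\{\eps\ge0\}$ to $\{\tilde\eps\ge0\}$, and there are integers $k_1,k_2$ such that $h(\eps_{j,n})=\tilde\eps_{j,n+k_j}$ for $j=1,2$ and all large $n$.
\end{itemize}
\end{proposition}

\section{The monodromy map: proof of Lemma~\ref{lem:est}}

\subsection{The passage near a saddle}

Consider a hyperbolic saddle that depends smoothly on $\eps$. Choose coordinates $(x,y)$, smooth in $\eps$, in which its local separatrices lie on the axes. After rescaling the coordinates and dividing the field by a positive function, we get
\[
\dot x=x,\qquad \dot y=-y\,\ell(x,y,\eps),\qquad (x,y)\in[0,1]^2.
\]
Here $\ell$ is smooth, $\ell\ge\kappa$ for some $\kappa\in(0,1)$, and $\ell_0=\ell(0,0,0)$ is the characteristic number at $\eps=0$. We claim that the Dulac map from $\{y=1\}$ to $\{x=1\}$ is almost affine with slope $\ell_0$ in the logarithmic chart.

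On the orbit that starts at $(e^{-\xi},1)$ we have $x=e^{t-\xi}$ and $y=e^{-u}$, where
\[
\dot u=\ell(e^{t-\xi},e^{-u},\eps),\qquad u|_{t=0}=0.
\]
The Dulac map is $P_\eps(\xi)=u|_{t=\xi}$. Hence $P_\eps'(\xi)=z|_{t=\xi}$, where $z=\dot u+u_\xi$. Put $g=-y\ell_y$. Differentiating the equation for $u$ in $\eps$, $\xi$ and $t$, we obtain
\[
\dot u_\eps=gu_\eps+\ell_\eps,\qquad \dot u_\xi=gu_\xi-x\ell_x,\qquad \dot z=gz.
\]
Since $y\le e^{-\kappa t}$, the integral of $|g|$ along the orbit is uniformly bounded. The derivatives $u_\eps$ and $u_\xi$ vanish at $t=0$, so variation of constants gives
\[
u_\eps=O(t),\qquad u_\xi=O(e^{t-\xi}).
\]
The first bound implies $P_\eps(\xi)-P_0(\xi)=O(\eps\xi)$.

Now let $\eps=0$ and $\delta=\kappa/2$. At the moment $t=\xi/2$, each of $x$, $y$, $u_\xi$ is $O(e^{-\delta\xi})$, and therefore $z=\ell+u_\xi=\ell_0+O(e^{-\delta\xi})$. During the remaining time, $z$ is multiplied by $\exp\int_{\xi/2}^{\xi}g\,dt=1+O(e^{-\delta\xi})$. Thus $P_0'(\xi)=\ell_0+O(e^{-\delta\xi})$, as claimed.

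\subsection{The passage along the polycycle}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
The map $Q_\eps$ is a composition of Dulac maps and regular transition maps. For $j=1$ there is one Dulac map, with slope $\lambda$. For $j=2$ there are three, with slopes $\lambda^{-1},\mu^{-1},\lambda^{-1}$.

Each regular factor takes $0$ to $0$. Indeed, the heart is unbroken, the initial chart on $\Gamma$ is centered on the separatrix along which the orbits depart, and subtracting $\eps$ centers the final chart on the separatrix along which they return. So a regular factor has the form $x\mapsto xe^{-\varphi(x,\eps)}$ with a smooth $\varphi$. In the logarithmic chart it is $\xi\mapsto\xi+\varphi(e^{-\xi},\eps)$, which is almost affine with slope~$1$.

A composition $R_\eps\circ P_\eps$ of almost affine families is almost affine, and the slopes multiply. Indeed, $P_\eps(\xi)/\xi$ lies between two positive constants for large $\xi$ and small $\eps$. Hence the first relation in~\eqref{eq:aa} follows from the chain rule, and the second from
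\[
|R_\eps(P_\eps)-R_0(P_0)|\le|R_\eps(P_\eps)-R_0(P_\eps)|+\sup|R_0'|\cdot|P_\eps-P_0|=O(\eps\xi).
\]
This proves the first assertion.

By the stable manifold theorem, the charts near the saddles can be chosen to depend continuously on $v_0\in T$ in the $C^3$ topology. Our estimate of $P_0'$ involves only $\kappa$ and the $C^1$-norms of the functions $\ell$ and $\varphi$ at $\eps=0$. So this estimate, and with it~\eqref{eq:int}, is locally uniform in $v_0$. Therefore $\ln C=\lim_{\xi\to\infty}(\nu\xi-P_0(\xi))$ is a locally uniform limit of continuous functions of $v_0$.
\end{proof}

\section{Sparkling saddle connections: proof of Lemma~\ref{lem:asym}}

Let $P_\eps$ be the map $Q_\eps=f_\eps-\eps$ in the logarithmic chart. Fix $\theta\in(\nu,1)$. By Lemma~\ref{lem:est}, there is $\xi_*\ge1$ such that
\begin{equation}\label{eq:rough}
P_\eps(\xi)\le\theta\xi,\qquad P_0'(\xi)\ge\nu/2\qquad\text{for $\xi\ge\xi_*$ and small $\eps$.}
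\end{equation}
We take $p_0<e^{-\xi_*}$. Note that a negligible sequence stays negligible when multiplied by a geometric progression, and that the tails of a series with negligible terms are negligible.

\subsection{The unperturbed orbit}\label{sec:unpert}

Here we use the limit familiar from the construction of the Koenigs and B\"ottcher coordinates. Put $b_n=-\ln p_n$. Then $b_n=P_0(b_{n+1})\le\theta b_{n+1}$, so $b_n\ge\theta^{-n}$ and the sequence $e^{-\delta b_n}$ is negligible. Since $\ln C=(1-\nu)c$, formula~\eqref{eq:int} gives
\[
b_n+c=\nu(b_{n+1}+c)+O(e^{-\delta b_{n+1}}).
\]
Hence the increments of the sequence $\nu^n(b_n+c)$ are negligible, and it converges to some $a$ with a negligible error. Thus $b_n-(a\nu^{-n}-c)$ is negligible. Finally, $a>0$ because $b_n\to+\infty$. This proves the lemma for $(p_n)$.

\begin{remark}
Another choice of $\Gamma$, $x$ and $p_{j,0}$ shifts the numbering of the two sequences $\ln p_{j,n}$ and adds to both the same constant, up to $o(1)$. So $c_1-c_2$ does not change, and $a_j$ is multiplied by an integer power of $\nu_j$.

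In~\cite{IMS} the constants are defined through $C^1$ charts $x_j$ in which $\Delta_j$ is exactly $C_jx_j^{\nu_j}$. Both charts are scaled by the same splitting of the loop, so $x_j\sim|x|$ for a suitable scale of $x$. If $B_j=x_j(p_{j,0})$, then $-\ln x_j(p_{j,n})=(c_j-\ln B_j)\nu_j^{-n}-c_j$. Hence $a_j=c_j-\ln B_j$, and our $\Xi$ is the same as in~\cite{IMS}.
\end{remark}

\subsection{The perturbed orbit}

As in \cite[Section~5]{GK}, we compare the saddle connection with the unperturbed separatrix. Let $n$ be large, $\eps=\eps_n$, and $\xi_k=-\ln f_\eps^k(\eps)$ for $0\le k\le n$. An orbit on the sphere crosses a transversal monotonically, so
\[
\xi_*\le-\ln B(\eps)=\xi_n\le\xi_k\le\xi_0=-\ln\eps.
\]
The formula $f_\eps=\eps+Q_\eps$ reads
\[
\xi_{k+1}=P_\eps(\xi_k)-\ln\bigl(1+\eps e^{P_\eps(\xi_k)}\bigr).
\]
It has two consequences. First, $\xi_{k+1}\le\theta\xi_k$ by~\eqref{eq:rough}. Thus $-\ln\eps_n\ge\theta^{-n}$, and the sequence $\eps_n^{1-\theta}$ is negligible. Second, $\eps e^{P_\eps(\xi_k)}\le\eps^{1-\theta}$ by~\eqref{eq:rough}, and $P_\eps(\xi_k)-P_0(\xi_k)=O(\eps|\ln\eps|)$ by~\eqref{eq:aa}. Thus, uniformly in $k$ and $n$,
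\[
\xi_{k+1}=P_0(\xi_k)+O(\eps^{1-\theta}).
\]
Put $d_k=|\xi_k-b_{n-k}|$. Then $d_n=|\ln B(\eps)-\ln B(0)|=O(\eps)$, and for $k<n$
\[
\frac\nu2\,d_k\le|P_0(\xi_k)-P_0(b_{n-k})|\le d_{k+1}+O(\eps^{1-\theta}).
\]
Going down from $k=n$ to $k=0$, we find
\[
|\ln\eps_n-\ln p_n|=d_0=O\bigl((2/\nu)^n\eps_n^{1-\theta}\bigr).
\]
The right-hand side is negligible, and Lemma~\ref{lem:asym} is proved.\qed

\section{Invariance of the characteristic numbers}

\subsection{Reduction to two lemmas}

\begin{definition}
A pair of shifted geometric progressions $(\xi_n)$, $(\eta_m)$ with parameters $(a_1,\nu_1,c_1)$, $(a_2,\nu_2,c_2)$ is \emph{rich} if
\begin{itemize}
\item[(a)] $c_1\ne c_2$;
\item[(b)] every real number is the limit of $\xi_n-\eta_m$ along some sequence of pairs $(n,m)$ with $n,m\to\infty$.
\end{itemize}
A field $v\in T$ is \emph{rich} if the pair $(-\ln p_{1,n})$, $(-\ln p_{2,m})$ is rich.
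\end{definition}

By the remark in Section~\ref{sec:unpert}, this property of a field does not depend on the choices made. Let $\mathcal R$ be the set of all families in $\TT$ that unfold rich fields.

\begin{lemma}\label{lem:order}
Let $(\xi_n),(\eta_m)$ be a rich pair, and let $(\tilde\xi_n),(\tilde\eta_m)$ be any pair of shifted geometric progressions. Suppose that $\xi_n-\eta_m$ and $\tilde\xi_n-\tilde\eta_m$ have the same sign for all large $n,m$. Then there is $K>0$ such that
\[
\tilde\nu_j=\nu_j,\qquad \tilde a_j=Ka_j\quad(j=1,2),\qquad \tilde c_1-\tilde c_2=K(c_1-c_2).
\]
\end{lemma}

\begin{lemma}\label{lem:generic}
Rich fields form a residual subset of $T$, and $\mathcal R$ is residual in $\TT$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:scale}]
Let $V\in\mathcal R$ be equivalent to $\tilde V\in\TT$. With $k_1,k_2$ from Proposition~\ref{prop:IKS}, put
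\[
\xi_n=-\ln\eps_{1,n},\quad \eta_m=-\ln\eps_{2,m},\quad
\tilde\xi_n=-\ln\tilde\eps_{1,n+k_1},\quad \tilde\eta_m=-\ln\tilde\eps_{2,m+k_2}.
\]
By Lemma~\ref{lem:asym}, the first pair differs negligibly from $(-\ln p_{1,n})$, $(-\ln p_{2,m})$, so it is rich. By the same lemma, the second pair has parameters $(\tilde a_j\tilde\nu_j^{-k_j},\tilde\nu_j,\tilde c_j)$. The restriction of $h$ to $\{\eps\ge0\}$ is increasing, so Lemma~\ref{lem:order} applies. It gives $\tilde\nu_j=\nu_j$, that is, $\tilde\lambda=\lambda$ and $\tilde\mu=\mu$. It also gives $\tilde a_1\nu_1^{-k_1}=Ka_1$ and $\tilde c_1-\tilde c_2=K(c_1-c_2)\ne0$, whence $\tilde\Xi=\nu_1^{-k_1}\Xi\ne0$.
\end{proof}

\subsection{The order of a rich pair determines its ratios}

The map $X\mapsto KX^\rho$ preserves order and takes geometric progressions to geometric progressions. We show that the leading terms of the two pairs are related by such a map, and that the nonzero relative shift forces $\rho=1$.

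\begin{proof}[Proof of Lemma~\ref{lem:order}]
Write $X=a_1\nu_1^{-n}$, $Y=a_2\nu_2^{-m}$, $\sigma=c_1-c_2\ne0$ and $\tilde\sigma=\tilde c_1-\tilde c_2$. Define $\rho_j,K_j>0$ by $\tilde\nu_j=\nu_j^{\rho_j}$ and $\tilde a_j=K_ja_j^{\rho_j}$. Then $\xi_n-\eta_m=X-Y-\sigma+o(1)$, and for every $N$
\[
D:=\tilde\xi_n-\tilde\eta_m=K_1X^{\rho_1}-K_2Y^{\rho_2}-\tilde\sigma+O(X^{-N}+Y^{-N}).
\]
By~(b), for every real $s\ne\sigma$ there is a sequence of pairs $(n,m)$ along which $X,Y\to\infty$ and $X-Y\to s$. Along this sequence $X/Y\to1$, and by assumption
\begin{equation}\label{eq:sign}
\text{$D$ eventually has the sign of $s-\sigma$.}
\end{equation}

If $(\rho_1,K_1)\ne(\rho_2,K_2)$, then $D$ tends to infinity with a sign that does not depend on $s$, contrary to~\eqref{eq:sign}. So $\rho_1=\rho_2=\rho$ and $K_1=K_2=K$, and the mean value theorem gives
\[
D=\bigl(K\rho s+o(1)\bigr)X^{\rho-1}-\tilde\sigma.
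\]
If $\rho<1$ and $\tilde\sigma\ne0$, then the eventual sign of $D$ again does not depend on $s$. If $\rho>1$ or $\tilde\sigma=0$, then for $s\ne0$ it is the sign of $s$, which contradicts~\eqref{eq:sign} at $s=\sigma/2$. Hence $\rho=1$ and $D\to Ks-\tilde\sigma$. By~\eqref{eq:sign}, this linear function of $s$ vanishes at $s=\sigma$, that is, $\tilde\sigma=K\sigma$.
\end{proof}

\subsection{Rich fields are generic}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Since $T$ has a countable base, it is enough to prove the first assertion in a small neighborhood $W\subset T$ of an arbitrary field. Choose $p_{j,0}$ continuously on $W$. Then every $p_{j,n}$ is continuous on $W$, being a transverse intersection of $\Gamma$ with a finite arc of a separatrix. The functions $c_j$ are continuous by Lemma~\ref{lem:est}.

We will perturb a field $v\in W$ as follows. Take a small disc disjoint from $\gamma_1\cup\Gamma$, with coordinates $(x,y)$ in which the part of $\gamma_2$ inside the disc lies on the axes. Let $\chi\ge0$ be a smooth function supported in the disc, with $\chi(0,0)>0$, and put
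\[
w_t=v+t\chi(x,y)\,y\,\partial_y.
\]
The added field is tangent to both axes. So for small $t$ the three connections persist, and $w_t\in W$ by Proposition~\ref{prop:IKS}.

\emph{Condition (a)} is open. To see that it is dense, center the disc at a regular point of the connection $LM$, with $v=\partial_x$. The perturbation multiplies the derivative at $y=0$ of the transition map across the disc by $\exp\bigl(t\int\chi(x,0)\,dx\bigr)$. Hence $C_2$ is multiplied by a nonzero power of this number, while $C_1,\nu_1,\nu_2$ do not change. So $c_1=c_2$ for at most one value of $t$.

\emph{Condition (b).} For $N\in\mathbb N$ and an open interval $J$ with rational endpoints, let $W_{N,J}$ be the set of fields in $W$ such that
\[
\ln(p_{2,m}/p_{1,n})\in J\quad\text{for some } n,m>N.
\]
These countably many sets are open, and (b) holds on their intersection. It remains to show that each of them is dense.

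Center the disc at $M$, with the separatrices of $M$ as the axes. Now the perturbation changes exactly one eigenvalue of $M$, so it changes $\nu_2$ and preserves $\nu_1$. Fix an arbitrarily small $t_0>0$. Choose positive integers $n_0,m_0$ such that $m_0/n_0$ lies strictly between the values of $A=\ln\nu_1/\ln\nu_2$ for $w_0$ and for $w_{t_0}$. Let $(n,m)=(kn_0,km_0)$ and $k\to\infty$. By Lemma~\ref{lem:asym}, the quantity
\[
\ln(p_{2,m}/p_{1,n})=a_1\nu_1^{-kn_0}-a_2\nu_2^{-km_0}+O(1)
\]
tends to $+\infty$ for one of the fields $w_0,w_{t_0}$ and to $-\infty$ for the other. For a fixed large $k>N$, the intermediate value theorem gives $t\in[0,t_0]$ at which it belongs to $J$. Then $w_t\in W_{N,J}$. This proves that rich fields are residual in $T$.

Finally, the map $\TT\to T$, $V\mapsto v_0$, is continuous. It is also open: if $w\in T$ is close to $v_0$ and $\psi$ is a fixed cut-off function with $\psi(0)=1$, then $\{v_\alpha+\psi(\alpha)(w-v_0)\}$ is a transverse unfolding of $w$ close to $V$. The preimage of a residual set under a continuous open map is residual. Hence $\mathcal R$ is residual in $\TT$.
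\end{proof}

\begin{remark}
Any three-parameter family close to $V\in\TT$ crosses $T$ transversally at a unique parameter value near $0$, which may be taken as the origin. The map that sends the family to the field at this crossing is continuous and open, for the same reason as above. So the unfoldings of rich fields are also residual in an open subset of the space of all three-parameter families.
\end{remark}

\end{document}
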